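\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newcommand{\nvol}{\widehat{\vol}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

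\title[The limit $F$-signature of surfaces]{Valuative solution of the Limit
  $F$-signature Problem for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this paper we prove that the limit $F$-signature exists for every triple
  formed by a normal complex surface singularity, a divisor and a formal product
  of arbitrary ideals, and we compute it. It is the infimum, over the divisorial
  valuations, of a sum of two volumes. It is also the largest of finitely many
  areas, which are read off the dual graph of a resolution. Indeed, in every
  characteristic $p$ the $F$-signature differs from this value by at most
  $C/p^{2}$, for an explicit constant $C$, and this estimate can be an equality.
  Moreover, we give the sharp comparison between the limit and the normalized
  volume.
\end{abstract}

\maketitle

\section{Introduction}

Consider a normal surface singularity, i.e.\ the spectrum $X$ of the completed
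local ring $(R,\fm)$ of a normal algebraic surface at a closed point, over an
algebraically closed field $\kk$. A \emph{triple} $\cT=(X,\Delta,\fa)$ is given by
an effective $\mathbb{R}$-divisor $\Delta$ on $X$ and a formal product
$\fa=\fa_1^{t_1}\cdots\fa_N^{t_N}$ of non-zero ideals, with
$t_l\in\mathbb{R}_{\geq0}$. We denote
\begin{equation*}
  I_n=\fa_1^{\lceil nt_1\rceil}\cdots\fa_N^{\lceil nt_N\rceil}.
\end{equation*}
When $\kk$ has characteristic $p>0$, Blickle, Schwede and Tucker \cite{BST1}
attach to $\cT$ a real number $s(\cT)$, its $F$-signature, which counts
asymptotically the splittings of Frobenius compatible with $\Delta$ and $\fa$
(cf.\ Definition \ref{def:splitting}). It extends the $F$-signature of a ring
\cite{HL,Tucker}. For instance, if $R=\kk[[x,y]]$ and $\Delta=0$, then
\begin{equation}
  \label{equ:smooth}
  s(\cT)=1-\lim_{q=p^{e}\to\infty}\frac{1}{q^{2}}
  \dim_{\kk}\frac{\kk[[x,y]]}{(x^{q},y^{q})+I_{q-1}} .
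\end{equation}
Even for one principal ideal, this is a function of the exponent with a fractal
behavior that depends on $p$ \cite{BST2}. Our goal is to describe what happens
when $p$ tends to infinity.

We shall always assume that $X$ is a rational singularity, possibly smooth.
Nothing is lost: otherwise $R$ is not strongly $F$-regular \cite{Smith} and
$s(\cT)=0$ \cite{AL}, and the same applies to the general reduction modulo $p$ of
a non-rational complex singularity. The next subsections present the problem and
the two forms of its solution.

\subsection{The limit problem}
\begin{defi}
  \label{def:reduction}
  A \emph{complex triple} is a triple over $\mathbb{C}$ whose divisor and ideals
  come from the algebraic surface. The surface, the point, the components of
  $\Delta$ and the ideals $\fa_l$ are then defined over a finitely generated
  subring $\Lambda\subset\mathbb{C}$. Given a general maximal ideal $\fp$ of
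  $\Lambda$, we denote by $\cT_{\fp}$ the induced triple over the algebraic
  closure of $\Lambda/\fp$, and by $p$ the characteristic of this field. The
  \emph{limit $F$-signature} of $\cT$ is $\lim_{p\to\infty}s(\cT_{\fp})$, if it
  exists.
\end{defi}
The problem is to decide whether this limit exists, and to express it by means of
the geometry of $\cT$ in characteristic zero (cf.\ \cite[\S1 and \S2]{BCPT}, and
\cite{CST,LLX} for related questions).
\begin{rem}
  Even on the plane, the answer was known only for special families. For monomial
  ideals the $F$-signature is the volume of a polytope and does not depend on $p$
  \cite[Theorem 4.20]{BST1} (see \cite{VK} for toric varieties). Caminata,
  Shideler, Tucker and Zerman \cite{CSTZ} treat diagonal hypersurfaces, and
  Brosowsky, Coskun, Pande and Tucker \cite{BCPT} treat the curves
  $x^{a}y^{b}(x^{u}+y^{v})^{c}$, in the line of the thesis of Han \cite{Han}.
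  Further classes of hypersurfaces appear in \cite{Meng,Castillo}.
\end{rem}
\begin{rem}
  A different question is whether the numbers $s(\cT_{\fp})$ are bounded away
  from zero for a klt singularity. It has been answered recently in every
  dimension (see \cite{LP,AA,LuoP,TT}). Such bounds give neither the existence of
  the limit nor its value.
\end{rem}

\subsection{Two volumes}
By a \emph{divisorial valuation} we mean a positive multiple of the order of
vanishing along an exceptional curve of some resolution of $X$. We denote by
$A_X(w)$ its log discrepancy, and we set $A_{X,\Delta}(w)=A_X(w)-w(\Delta)$ and
$w(\fa)=\sum t_l\,w(\fa_l)$. We write $c_{+}=\max(c,0)$.
\begin{defi}
  \label{def:sigma}
  Given a divisorial valuation $w$ and $\lambda\in\mathbb{R}$, we define
  \begin{equation*}
    V_{\fa}(w,\lambda)=\limsup_{n\to\infty}\frac{1}{n^{2}}
    \dim_{\kk}\frac{I_n}{\{f\in I_n : w(f)\geq n\lambda\}} .
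  \end{equation*}
  If $\fa$ is trivial this is $\vol(w)\lambda_{+}^{2}/2$, where $\vol(w)$ is the
  usual volume of $w$. We define
  \begin{equation*}
    \sigma(\cT)=\inf_{w,\lambda}\left(V_{\fa}(w,\lambda)
      +\frac{\vol(w)}{2}\bigl(A_{X,\Delta}(w)-\lambda\bigr)_{+}^{2}\right).
  \end{equation*}
\end{defi}
Frobenius plays no role in this definition. Our first result solves the limit
problem in dimension two.
\begin{teo}
  \label{teo:limit}
  Let $\cT$ be a complex triple. Then its limit $F$-signature exists and is equal
  to $\sigma(\cT)$. More precisely, there are a constant $C$ and a dense open
  subset $U$ of $\operatorname{Spec}\Lambda$ such that
  \begin{equation*}
    0\leq\sigma(\cT)-s(\cT_{\fp})\leq\frac{C}{p^{2}}
  \end{equation*}
  for any closed point $\fp\in U$. Both $C$ and $U$ can be chosen independently of
  the coefficients of $\Delta$ and of the exponents $t_1,\ldots,t_N$.
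\end{teo}
We obtain Theorem \ref{teo:limit} as part of Proposition \ref{pro:limit} (page
\pageref{pro:limit}). Its proof goes through a second expression of $\sigma(\cT)$,
which involves finitely many valuations only.

\subsection{Reading the limit on a resolution}
\label{subsec:reading}
\begin{defi}
  \label{def:resolution}
  A \emph{resolution} of $\cT$ is a projective birational morphism
  $\pi:Y\to X$, with $Y$ regular, together with a simple normal crossings divisor
  $E=\sum E_i$, such that $\fa_l\cO_Y=\cO_Y(-H_l)$ for some divisors $H_l$, and
  $E$ supports the exceptional locus, $\pi^{*}\Delta$ and all the $H_l$. We
  require, for convenience, that $\pi$ is not an isomorphism and that $E$ is
  reducible. We denote
  \begin{equation*}
    Z=\pi^{*}\Delta+\sum_l t_lH_l=\sum_i z_iE_i
    \ \ \text{and}\ \
    \kappa=K_{Y/X}+E=\sum_i A_iE_i .
  \end{equation*}
\end{defi}
Thus $A_i$ is the log discrepancy of $E_i$ with respect to $X$, and $A_i=1$ if
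$E_i$ is not exceptional. We write $j\sim i$ if $E_j$ is another component that
meets $E_i$, and we denote by $r_i$ the number of such $j$.
\begin{defi}
  \label{def:envelope}
  An $\mathbb{R}$-divisor $D=\sum d_iE_i$ is \emph{antinef} if $D\cdot E_i\leq0$
  for any exceptional $E_i$. We denote by $\cN(Z)$ the set of antinef divisors
  $D\geq Z$. Let $E_i$ be exceptional.
  \begin{itemize}
  \item For $\lambda\geq z_i$, we denote by $D_i(\lambda)$ the smallest element of
    $\cN(Z)$ whose coefficient at $E_i$ is $\lambda$ (cf.\ Remark
    \ref{rem:least}).
  \item We denote by $W_i$ the exceptional divisor with coefficient $1$ at $E_i$
    and such that $W_i\cdot E_k=0$ for any other exceptional $E_k$. We set
    $v_i=-W_i\cdot E_i=-W_i^{2}>0$.
  \end{itemize}
\end{defi}
\begin{defi}
  \label{def:L}
  Let $E_i$ be exceptional. We define
  \begin{equation*}
    m_i(\lambda)=-D_i(\lambda)\cdot E_i
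    \ \ \text{and}\ \
    m_i^{*}(\lambda)=v_i\,(A_i-\lambda).
  \end{equation*}
  For $j\sim i$ and $z_i\leq\lambda\leq A_i$, we define $\gamma_{ij}(\lambda)$ as
  the coefficient of $E_j$ in $\kappa-D_i(\lambda)-(A_i-\lambda)W_i$. Finally, we
  set
  \begin{equation*}
    \rho_i=\Bigl(\min\bigl(m_i,\ m_i^{*},\ \min_{j\sim i}\gamma_{ij}\bigr)\Bigr)_{+},
    \qquad
    L_i=\int_{z_i}^{A_i}\rho_i(\lambda)\,d\lambda ,
  \end{equation*}
  where $L_i=0$ if $z_i\geq A_i$, and
  \begin{equation*}
    L_Y=\max_i L_i,\qquad C_Y=\max_i\frac{(r_i-2)_{+}^{2}}{4v_i},
  \end{equation*}
  both maxima being taken over the exceptional components.
\end{defi}
These numbers are obtained by linear programming from the dual graph of $E$,
weighted by the self-intersections and by the coefficients of $Z$. The following
estimate holds for all primes; it is Proposition \ref{pro:char_p} (page
\pageref{pro:char_p}).
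\begin{teo}
  \label{teo:char_p}
  Let $\cT$ be a triple in characteristic $p>0$ and let $Y$ be any resolution of
  $\cT$. Then
  \begin{equation*}
    L_Y-\frac{C_Y}{p^{2}}\leq s(\cT)\leq\sigma(\cT)\leq L_Y .
  \end{equation*}
\end{teo}
\begin{rem}
  For every $p$ there is a triple with $C_Y>0$ for which the first inequality is
  an equality (Example \ref{ex:sharp}). If the dual graph is a chain then $C_Y=0$,
  and we get an exact formula in all characteristics. Monomial ideals are of this
  kind.
\end{rem}
In characteristic zero the error disappears, and the infimum of Definition
\ref{def:sigma} becomes a maximum (Propositions \ref{pro:limit} and
\ref{pro:piecewise}).
\begin{teo}
  \label{teo:minmax}
  Let $\cT$ be a complex triple. Then $\sigma(\cT)=L_Y$ for any resolution $Y$. In
  particular, the limit $F$-signature is determined by the weighted dual graph.
  As a function of the coefficients of $\Delta$ and of $t_1,\ldots,t_N$, it is
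  continuous and piecewise polynomial, with finitely many pieces, each one of
  degree at most $2$ and with rational coefficients.
\end{teo}

\subsection{The normalized volume}
\begin{defi}
  The \emph{normalized volume} of $\cT$ is
  \begin{equation*}
    \nvol(\cT)=\inf_w\,\bigl(A_{X,\Delta}(w)-w(\fa)\bigr)_{+}^{2}\vol(w),
  \end{equation*}
  where $w$ runs over the divisorial valuations.
\end{defi}
This invariant was introduced by Li \cite{Li}; for klt pairs, divisorial
valuations suffice to compute it by \cite{LX}. It is expected to be closely related
to the $F$-signature \cite{LLX,BCPT}. For surfaces, the relation is the following
one (Proposition \ref{pro:nvol}, page \pageref{pro:nvol}).
\begin{teo}
  \label{teo:nvol}
  Let $\cT$ be a complex triple. Then
  \begin{equation*}
    \frac{\nvol(\cT)}{4}\leq\lim_{p\to\infty}s(\cT_{\fp})\leq\frac{\nvol(\cT)}{2},
  \end{equation*}
  and both constants are optimal. The first inequality is an equality for every
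  pair $(X,\Delta)$.
\end{teo}
\begin{rem}
  The equality for pairs was found in \cite[Corollary B]{BCPT} for three weighted
  lines in the plane. Ideals behave differently: their limit $F$-signature is not
  determined by the normalized volume (Example \ref{ex:ideal}), so that the volume
  $V_{\fa}$ cannot be avoided.
\end{rem}

We finish with an outline of the paper. Section \ref{sec:basic} collects the facts
on rational singularities and splitting numbers that we need. In section
\ref{sec:polygons} we attach two convex polygons to each edge of the dual graph.
The idea of the proof is explained in subsection \ref{subsec:idea}, and the key
step, a description of the lines that cut these polygons in an optimal way, is
carried out in subsection \ref{subsec:cuts}. Section \ref{sec:sections} relates the
polygons to spaces of sections and to the volumes of Definition \ref{def:sigma}.
Positive characteristic is used in section \ref{sec:rank}, where we prove Theorem
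\ref{teo:char_p}. The remaining theorems are deduced in section \ref{sec:limit},
which ends with some examples.

\section{Basic notions and notation}
\label{sec:basic}
Fix a triple $\cT$ and a resolution $Y$. We shall use the following properties of
rational singularities (cf.\ \cite{Lipman}, especially Theorem 12.1 and \S17).
\begin{enumerate}[(R1)]
\item \label{r1} The exceptional curves are isomorphic to $\mathbb{P}^{1}$ and
  their dual graph is a tree.
\item \label{r2} A line bundle on $Y$ of non-negative degree on every exceptional
  curve is generated by its global sections.
\item \label{r3} The divisor class group of $R$ is finite.
\end{enumerate}
\begin{rem}
  Since $R$ is complete, a non-exceptional component of $E$ has only one closed
  point. It meets exactly one other component, which is exceptional. Hence the
  dual graph of $E$ is a tree, and any edge has an exceptional end. The divisor
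  $Z$ is antinef, because $\pi^{*}\Delta$ is numerically trivial and
  $\cO_Y(-H_l)$ is globally generated. By adjunction, we have
  \begin{equation}
    \label{equ:kappa}
    \kappa\cdot E_i=r_i-2
  \end{equation}
  for any exceptional $E_i$.
\end{rem}
\begin{rem}
  \label{rem:negativity}
  The intersection form is negative definite on exceptional divisors. As a
  consequence, a divisor supported on a set of exceptional curves, whose
  intersection with each of them is non-positive, is effective. We fix an
  exceptional divisor $G=\sum g_iE_i$, with integer coefficients, such that
  $G\cdot E_k\leq-r_k$ for any exceptional $E_k$. Its coefficients at the
  exceptional curves are positive.
\end{rem}
\begin{lem}
  \label{lem:restriction}
  Let $\mathcal{M}$ be a line bundle as in \ref{r2} and let $E_i$ be exceptional.
  Then $H^{0}(Y,\mathcal{M})\to H^{0}(E_i,\mathcal{M}|_{E_i})$ is surjective.
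\end{lem}
\begin{proof}
  We have $H^{1}(Y,\cO_Y(-E_i))=0$, since $H^{1}(Y,\cO_Y)=0$ and
  $R\to H^{0}(\cO_{E_i})=\kk$ is onto. The sheaf $\mathcal{M}(-E_i)$ is a quotient
  of a sum of copies of $\cO_Y(-E_i)$, and $H^{1}(Y,\cdot)$ is right exact because
  the fibers of $\pi$ have dimension at most one. Thus
  $H^{1}(Y,\mathcal{M}(-E_i))=0$.
\end{proof}
For the rest of this section, the characteristic is $p>0$ and $q=p^{e}$.
\begin{defi}
  \label{def:splitting}
  Let $J_e=\Hom_R(F^{e}_{*}R(\lceil(q-1)\Delta\rceil),R)\subset\Hom_R(F^{e}_{*}R,R)$.
  We let $R$ act on these sets by multiplication on the source, and we denote
  $\cC_e=I_{q-1}J_e$. The \emph{splitting number} $a_e$ is the codimension in $R$
  of the ideal
  \begin{equation*}
    \{f\in R : \varphi(f)\in\fm\ \text{for all}\ \varphi\in\cC_e\},
  \end{equation*}
  and $s(\cT)=\lim_{e\to\infty}a_e/q^{2}$ \cite[Proposition 3.5 and Theorem
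  3.11]{BST1}.
\end{defi}
Recall that the $p^{-e}$-linear maps of the function field are identified with the
rational sections $\eta$ of $\omega_Y^{1-q}$ (cf.\ \cite[\S1.3]{BK}). If $x,y$ are
local coordinates at a closed point of $Y$, then the map $\varphi_\eta$ associated
to $\eta=h\,(dx\wedge dy)^{1-q}$ is given by
\begin{equation*}
  \varphi_\eta(f)=\sum_{a,b}c_{qa+q-1,\,qb+q-1}^{1/q}\,x^{a}y^{b},
  \quad\text{if}\quad fh=\sum_{a,b}c_{a,b}\,x^{a}y^{b}
\end{equation*}
is a Laurent series. The module $\Hom_R(F^{e}_{*}R,R)$ corresponds to the sections
that are regular on $X\setminus\{\fm\}$, and $J_e$ to those that vanish along
$\lceil(q-1)\Delta\rceil$.
\begin{defi}
  For $f\in R$ and $\eta\in\Hom_R(F^{e}_{*}R,R)$, we denote by
  $\langle f,\eta\rangle\in\kk$ the $q$-th power of the class of $\varphi_\eta(f)$
  modulo $\fm$. We call this $\kk$-bilinear form the \emph{Frobenius pairing}.
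\end{defi}
\begin{rem}
  \label{rem:pairing}
  The number $a_e$ is the rank of the Frobenius pairing on $R\times\cC_e$. The
  class of $\varphi_\eta(f)\in R$ modulo $\fm$ is its value at any closed point of
  $Y$. So, if $E\subset\{xy=0\}$ near such a point, then $\langle f,\eta\rangle$ is
  the coefficient of $x^{q-1}y^{q-1}$ in $fh$. The freedom in the choice of the
  point will be essential.
\end{rem}

\section{The polygons of a resolution}
\label{sec:polygons}
The statements of this section involve only the weighted dual graph. They hold in
any characteristic.

\subsection{Idea of the proof}
\label{subsec:idea}
We have to estimate the rank of a bilinear form. If two subspaces are orthogonal,
the rank is at most the sum of their codimensions. A valuation and a level
$\lambda$ provide two such subspaces, and their codimensions are the two volumes in
Definition \ref{def:sigma}. They are also the areas of the parts of two polygons
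$P$ and $Q$ that lie on opposite sides of a line.

In the other direction, the order along an exceptional curve $E_i$ makes the
pairing block triangular. Each diagonal block is a pairing between polynomials on
$E_i\simeq\mathbb{P}^{1}$, and its rank is close to $q\rho_i(\lambda)$ if $p$ is
large. This yields the lower bound $L_i$.

It remains to see that the two bounds meet. For this, we choose the edge and the
line that give the best upper bound. Moving the line parallel to itself compares
the lengths of the segments that it cuts on $P$ and $Q$. Rotating it compares their
positions. These two conditions show that the upper bound is at most some $L_i$.

\subsection{Definition and first properties of the polygons}
\begin{rem}
  \label{rem:least}
  The set $\cN(Z)$ is a convex polyhedron that contains $Z$, with recession cone
  $\cN(0)$. Since $E_j\cdot E_i\geq0$ for $j\neq i$, the coefficientwise infimum of
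  a non-empty subset of $\cN(Z)$ belongs to $\cN(Z)$. If $E_i$ is exceptional, the
  divisors $Z+cG$ with $c\geq0$ take every coefficient $\lambda\geq z_i$ at $E_i$.
  Hence $D_i(\lambda)$ exists.

  For $Z=0$ we get $D_i(\lambda)=\lambda W_i$. Indeed, the smallest element has no
  non-exceptional part, and its intersection with any other exceptional $E_k$
  vanishes, since otherwise we could decrease the coefficient of $E_k$.
\end{rem}
\begin{defi}
  \label{def:polygons}
  Fix an edge $\{i,j\}$ of the dual graph. We denote by $P(Z)\subset\mathbb{R}^{2}$
  the image of $\cN(Z)$ by $D\mapsto(d_i,d_j)$. We set
  \begin{equation*}
    P=P(Z),\qquad P_0=P(0),\qquad Q=(A_i,A_j)-P_0 .
  \end{equation*}
  Given a linear form $\ell$ on $\mathbb{R}^{2}$, we write $\ell(D)$ for
  $\ell(d_i,d_j)$.
\end{defi}
The set $P$ is a closed convex polygon with recession cone $P_0$. It contains
$(z_i,z_j)$ and is contained in $(z_i,z_j)+\mathbb{R}_{\geq0}^{2}$.
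\begin{rem}
  These polygons are local versions of the Newton--Okounkov bodies of
  \cite{LM,KK}. Lemma \ref{lem:slices} below is the analogue of their description
  on projective surfaces by Zariski decompositions \cite[Theorem 6.4]{LM}.
\end{rem}
\begin{rem}
  \label{rem:B}
  Removing the edge $\{i,j\}$ divides the tree into two sides. There is an
  effective divisor $B_{ij}$, supported on the side of $j$, with coefficient $1$ at
  $E_j$, such that $B_{ij}\cdot E_k\leq0$ for any exceptional $E_k\neq E_i$. We take
  $B_{ij}=E_j$ if $E_j$ is not exceptional, and otherwise we apply Remark
  \ref{rem:negativity} to the exceptional curves of that side. Notice that
  $B_{ij}\cdot E_i=1$ if $E_i$ is exceptional.
\end{rem}
\begin{lem}
  \label{lem:slices}
  Let $E_i$ be exceptional and $j\sim i$. On the line $d_i=\lambda$, with
  coordinate $d_j$, we have:
  \begin{itemize}
  \item if $\lambda\geq z_i$, the slice of $P$ is $[\alpha,\alpha+m_i(\lambda)]$,
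    where $\alpha$ is the coefficient of $E_j$ in $D_i(\lambda)$;
  \item if $\lambda\leq A_i$, the slice of $Q$ is an interval
    $[\beta,\beta+m_i^{*}(\lambda)]$;
  \item if both conditions hold, then
    $\gamma_{ij}(\lambda)=\beta+m_i^{*}(\lambda)-\alpha$.
  \end{itemize}
  In particular, $m_i$ and $\gamma_{ij}$ are continuous and piecewise linear.
  Moreover, the functions $m_i(\lambda)-v_i\lambda$, $\gamma_{ij}(\lambda)$ and
  $m_i(\lambda)-\gamma_{ij}(\lambda)$ are non-decreasing.
\end{lem}
\begin{proof}
  Let $D\in\cN(Z)$ with $d_i=\lambda$. The divisor $D-D_i(\lambda)$ is effective and
  does not contain $E_i$, so that
  \begin{equation*}
    0\leq d_j-\alpha\leq(D-D_i(\lambda))\cdot E_i\leq m_i(\lambda).
  \end{equation*}
  Conversely, $D_i(\lambda)+cB_{ij}$ belongs to $\cN(Z)$ for
  $0\leq c\leq m_i(\lambda)$. This is the first property. Let $\theta$ be the
  coefficient of $E_j$ in $W_i$. The case $Z=0$ shows that the slice of $P_0$ at
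  $d_i=\mu\geq0$ is $[\mu\theta,\mu\theta+\mu v_i]$. Taking $\mu=A_i-\lambda$, we
  get the other two properties, and
  $\gamma_{ij}(\lambda)=A_j-(A_i-\lambda)\theta-\alpha(\lambda)$.

  Finally, $P+P_0\subset P$ gives
  \begin{align*}
    \alpha(\lambda+\mu)&\leq\alpha(\lambda)+\mu\theta,\\
    \alpha(\lambda+\mu)+m_i(\lambda+\mu)&\geq
      \alpha(\lambda)+m_i(\lambda)+\mu\theta+\mu v_i
  \end{align*}
  for $\mu\geq0$. The monotonicity statements follow from these inequalities.
\end{proof}
The next result is the effectivity of the different in the adjunction formula
(cf.\ \cite[Chapter 4]{Kollar}). We include the proof of the numerical form that we
need.
\begin{lem}
  \label{lem:different}
  Let $E_i$ be exceptional and let $D\in\cN(0)$ with $d_i=A_i$. Then
  $d_j\geq A_j-1$ for any $j\sim i$. In particular, $\gamma_{ij}\leq1$.
\end{lem}
\begin{proof}
  This is clear if $E_j$ is not exceptional, so suppose that it is. Since
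  $D\geq A_iW_i$, we can assume $D=A_iW_i$. The divisor $D-K_{Y/X}-E_i$ has
  coefficient $0$ at $E_i$ and $d_j-A_j+1$ at $E_j$. Let $\Sigma$ be the union of the
  exceptional curves on the side of $j$, and let $B$ be the part of this divisor
  supported on $\Sigma$. We have
  \begin{equation*}
    (K_Y+E_i+B)\cdot E_k=D\cdot E_k=0
  \end{equation*}
  for any $E_k\subset\Sigma$. Let $\psi:Y\to Y_1$ be obtained by contracting
  $(-1)$-curves of $\Sigma$, and of its successive images, for as long as possible.
  Then
  \begin{equation}
    \label{equ:crepant}
    K_Y+E_i+B=\psi^{*}(K_{Y_1}+\psi_{*}E_i+\psi_{*}B),
  \end{equation}
  since the difference is $\psi$-exceptional and numerically trivial over $Y_1$.
  Any curve in $\psi(\Sigma)$ has non-negative intersection with $K_{Y_1}$ and with
  $\psi_{*}E_i$, and hence non-positive intersection with $\psi_{*}B$. So
  $\psi_{*}B$ is effective by Remark \ref{rem:negativity}. Intersecting
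  \eqref{equ:crepant} with $E_i$, we obtain
  \begin{equation*}
    -2+(d_j-A_j+1)=2p_a(\psi_{*}E_i)-2+\psi_{*}B\cdot\psi_{*}E_i\geq-2 .
  \end{equation*}
  The last assertion is the case $D=D_i(\lambda)+(A_i-\lambda)W_i$.
\end{proof}
\begin{cor}
  \label{cor:intersection}
  Let $\{i,j\}$ be an edge with $E_i$ exceptional. Then $\area(P\cap Q)\leq L_i$.
\end{cor}
\begin{proof}
  Let $z_i\leq\lambda\leq A_i$. The divisor $\kappa-D_i(\lambda)-(A_i-\lambda)W_i$
  does not contain $E_i$. Intersecting it with $E_i$ and using equation
  \eqref{equ:kappa}, we get
  \begin{equation*}
    m_i+m_i^{*}+\sum_{k\sim i}(1-\gamma_{ik})=2 .
  \end{equation*}
  The terms of the sum are non-negative by Lemma \ref{lem:different}. Thus
  $m_i+m_i^{*}-\gamma_{ij}\leq\gamma_{ik}$ for any $k\sim i$ with $k\neq j$. By Lemma
  \ref{lem:slices}, the slice of $P\cap Q$ at $d_i=\lambda$ has length
  \begin{equation*}
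    \bigl(\min(m_i,\ m_i^{*},\ \gamma_{ij},\ m_i+m_i^{*}-\gamma_{ij})\bigr)_{+}
    \leq\rho_i(\lambda),
  \end{equation*}
  and it is enough to integrate.
\end{proof}

\subsection{Optimal cuts}
\label{subsec:cuts}
\begin{defi}
  \label{def:cut}
  Fix an edge $\{i,j\}$. A linear form $\ell=a\,d_i+b\,d_j$ is \emph{interior} if
  $a,b>0$. It is \emph{admissible} if it is either interior or a positive multiple
  of the coordinate of an exceptional end. A \emph{cut} consists of an edge, an
  admissible form $\ell$ and a number $\lambda\in\mathbb{R}$. Its \emph{cost} is
  \begin{equation*}
    S(\ell,\lambda)=\area(P\cap\{\ell<\lambda\})+\area(Q\cap\{\ell>\lambda\}).
  \end{equation*}
  We denote by $\sigma_Y$ the infimum of the costs of all cuts.
\end{defi}
\begin{rem}
  \label{rem:cost}
  An admissible form is positive on $P_0\setminus\{0\}$. So the two sets above are
  bounded, locally uniformly in $(\ell,\lambda)$, and $S$ is finite and continuous.
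  In particular, interior forms with rational coefficients suffice to compute
  $\sigma_Y$. If $E_i$ is exceptional and $z_i\leq\lambda\leq A_i$, then
  \begin{equation}
    \label{equ:cost_vertex}
    S(d_i,\lambda)=\int_{z_i}^{\lambda}m_i+\int_{\lambda}^{A_i}m_i^{*}
  \end{equation}
  is the same for all the edges at $i$.
\end{rem}
\begin{pro}
  \label{pro:cuts}
  We have $\sigma_Y\leq L_Y$.
\end{pro}
\begin{proof}
  The argument has five steps.

  \textbf{1. We can assume $z_k<A_k$ for all $k$.} If $z_i\geq A_i$ and $E_i$ is
  exceptional, then $S(d_i,z_i)=0$. If $z_j\geq A_j$ and $E_j$ is not exceptional,
  take $i\sim j$, $\ell=\epsilon d_i+d_j$ and $\lambda=\ell(Z)$. The first set in the
  definition of $S$ is empty. The second one is congruent to a subset of the
  triangle given by $d_i,d_j\geq0$ and $\epsilon d_i+d_j\leq\epsilon|A_i-z_i|$, whose
  area tends to $0$ with $\epsilon$. In both cases $\sigma_Y=0$.

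  \textbf{2. There is a cut of cost $\sigma_Y$.} We can normalize $a+b=1$ and
  restrict to $\ell(Z)\leq\lambda\leq\ell(\kappa)$, since $S$ does not decrease when
  $\lambda$ moves away from this interval. As $P\supset(z_i,z_j)+P_0$, we have
  \begin{equation*}
    S(\ell,\lambda)\geq\frac12\,\ell(\kappa-Z)^{2}\,\area(P_0\cap\{\ell<1\}).
  \end{equation*}
  Suppose that $E_j$ is not exceptional. The cone $P_0$ has non-empty interior and
  contains the image $(1,0)$ of $W_i$. Hence the right hand side tends to infinity
  when $\ell$ tends to $d_j$. By compactness, the infimum is attained. From now on
  $(\ell,\lambda)$ is a cut of cost $\sigma_Y$ with
  $\ell(Z)\leq\lambda\leq\ell(\kappa)$.

  \textbf{3. Moving the line.} Let $y$ be a linear form such that $(\ell,y)$ has
  determinant $\pm1$. Denote by $[\alpha,\alpha+m]$ and $[\beta,\beta+m^{*}]$ the
  slices of $P$ and $Q$ at $\ell=\lambda$, in the coordinate $y$. On the interval
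  $[\ell(Z),\ell(\kappa)]$, the derivative of $S(\ell,\cdot)$ is the difference
  between the lengths of the slices of $P$ and $Q$. It is positive at the right end,
  where the slice of $Q$ is a point. Therefore $\lambda<\ell(\kappa)$ and
  \begin{equation}
    \label{equ:lengths}
    m\geq m^{*}>0,\quad\text{with } m=m^{*}\text{ if }\lambda>\ell(Z).
  \end{equation}
  We claim that
  \begin{equation}
    \label{equ:positions}
    \beta\geq\alpha\quad\text{if $\ell+\epsilon y$ is admissible for all small
      $\epsilon>0$.}
  \end{equation}
  Set $y_0=\alpha+m^{*}$ and consider the cut
  $(\ell+\epsilon y,\lambda+\epsilon y_0)$, whose line is
  $\ell=\lambda+\epsilon(y_0-y)$. The first area in Definition \ref{def:cut} grows at
  most by the area of $P\cap\{\lambda\leq\ell<\lambda+\epsilon(y_0-y)\}$, which is
  \begin{equation*}
    \epsilon\int_{\alpha}^{\alpha+m}(y_0-y)_{+}\,dy+o(\epsilon)
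    =\epsilon\,\frac{(m^{*})^{2}}{2}+o(\epsilon)
  \end{equation*}
  since $m\geq m^{*}$. The line $\ell=\lambda$ meets the interior of $Q$, so the
  second area changes by
  \begin{equation*}
    -\epsilon\int_{\beta}^{\beta+m^{*}}(y_0-y)\,dy+o(\epsilon)
    =-\epsilon\,m^{*}\left(\alpha-\beta+\frac{m^{*}}{2}\right)+o(\epsilon).
  \end{equation*}
  The new cost is thus at most
  $\sigma_Y+\epsilon\,m^{*}(\beta-\alpha)+o(\epsilon)$. It cannot be smaller than
  $\sigma_Y$, and the claim follows.

  \textbf{4. The case where $\ell$ is interior.} We can apply \eqref{equ:positions}
  to both $y$ and $-y$. Hence the slice of $Q$ is contained in that of $P$. Fix
  $\xi\in P_0\setminus\{0\}$. Given $\zeta\in Q$ with $\ell(\zeta)>\lambda$, some
  point $\zeta-c\xi$ with $c>0$ lies in the slice of $Q$, and thus in $P$. So
  $\zeta\in P$. If there is $\zeta\in P$ with $\ell(\zeta)<\lambda$, then
  $\lambda>\ell(Z)$ and the two slices coincide by \eqref{equ:lengths}. Some point
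  $\zeta+c\xi$ with $c>0$ lies in them, so $\zeta\in Q$. We deduce
  $\sigma_Y=\area(P\cap Q)$, and we conclude by Corollary \ref{cor:intersection}.

  \textbf{5. The case $\ell=d_i$.} By equation \eqref{equ:cost_vertex}, the cut
  $(d_i,\lambda)$ has cost $\sigma_Y$ on every edge $\{i,j\}$. Applying
  \eqref{equ:positions} with $y=d_j$, we get
  $\gamma_{ij}(\lambda)\geq m_i^{*}(\lambda)$ for all $j\sim i$. Now we use
  \eqref{equ:lengths} and the monotonicity in Lemma \ref{lem:slices}. On
  $[\lambda,A_i]$ we have $m_i\geq m_i^{*}$ and $\gamma_{ij}\geq m_i^{*}$, so that
  $\rho_i=m_i^{*}$. If $\lambda>z_i$, then $m_i(\lambda)=m_i^{*}(\lambda)$. In this
  case $m_i\leq m_i^{*}$ and $m_i\leq\gamma_{ij}$ on $[z_i,\lambda]$, so that
  $\rho_i=m_i$ there. Equation \eqref{equ:cost_vertex} gives $\sigma_Y=L_i$.
\end{proof}

\section{Counting sections}
\label{sec:sections}
We need to count both functions and $p^{-e}$-linear maps. In order to treat them
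together, let $\cK=\omega_Y(E)^{-1}$ and let $(\cL,\Theta)$ be one of the pairs
\begin{equation*}
  (\cO_Y,0)\quad\text{or}\quad(\cK,\kappa).
\end{equation*}
The second one will be used only in positive characteristic. In both cases, the
degree of $\cL$ on an exceptional curve $E_i$ is $-\Theta\cdot E_i$.

\subsection{Modules defined by the resolution}
\begin{defi}
  Let $n\geq1$ and let $\eta\neq0$ be a rational section of $\cL^{n}$, regular
  outside $E$. We define
  \begin{equation*}
    D(\eta)=\Theta+\frac1n\sum_i\ord_{E_i}(\eta)\,E_i ,
  \end{equation*}
  where orders are computed in the line bundle $\cL^{n}$. We denote by $M_n(\cL,Z)$
  the $R$-module formed by $0$ and the sections such that $D(\eta)\geq Z$.
\end{defi}
We shall use this notation, and the lemmas below, also for the divisors $0$ and
$Z_{\fa}=\sum t_lH_l$ in place of $Z$. Notice that $M_n(\cO_Y,0)=R$.
\begin{rem}
  \label{rem:residual}
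  We can write $\dv(\eta)=n(D(\eta)-\Theta)+\Gamma$, where $\Gamma$ is effective and
  has no component in $E$. Taking degrees, we get
  $nD(\eta)\cdot E_i=-\Gamma\cdot E_i$ for any exceptional $E_i$. So $D(\eta)$ belongs
  to $\cN(Z)$ if $\eta\in M_n(\cL,Z)$.
\end{rem}
\begin{lem}
  \label{lem:sandwich}
  There is $c\in R\setminus\{0\}$ such that
  \begin{equation*}
    c\,M_n(\cO_Y,Z_{\fa})\subset I_n\subset M_n(\cO_Y,Z_{\fa})
  \end{equation*}
  for all $n\geq1$ and such that, in characteristic $p$,
  \begin{equation*}
    c\,M_{q-1}(\cK,Z)\subset\cC_e\subset M_{q-1}(\cK,Z)\subset J_e
  \end{equation*}
  for all $q=p^{e}$.
\end{lem}
\begin{proof}
  The inclusion $I_n\subset M_n(\cO_Y,Z_{\fa})$ is clear. The ideals
  $H^{0}(Y,\cO_Y(-\sum n_lH_l))$ are the graded pieces of the normalization of the
  Rees algebra of $\fa_1,\ldots,\fa_N$. This normalization is finite, since $R$ is
  excellent, so a fixed element $c'\neq0$ of $R$ multiplies each of them into
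  $\prod\fa_l^{n_l}$. We apply this with $n_l=\lfloor nt_l\rfloor$. It follows that
  any non-zero $c_0\in c'\fa_1\cdots\fa_N$ multiplies $M_n(\cO_Y,Z_{\fa})$ into $I_n$.

  Now set $n=q-1$. Let $\eta$ be a rational section of $\cK^{n}$, and denote by
  $\dv_X\eta$ its divisor as a section of $\omega^{-n}$ on $X\setminus\{\fm\}$. Since
  $K_Y+E=\pi^{*}K_X+\kappa$, its divisor in $\cK^{n}$ is $\pi^{*}\dv_X\eta-n\kappa$.
  In other words, $nD(\eta)$ is the part of $\pi^{*}\dv_X\eta$ supported on $E$. This
  gives $\cC_e\subset M_n(\cK,Z)\subset J_e$.

  The modules $J_e$ are reflexive of rank one, and they fall in finitely many
  isomorphism classes by \ref{r3}. Hence there are $\eta_e\in J_e$ and $c_1\neq0$,
  independent of $e$, with $c_1J_e\subset R\eta_e$. If $c_2\neq0$ vanishes on the
  support of $\Delta$, then
  \begin{equation*}
    \dv_X\eta_e\leq\lceil n\Delta\rceil+\dv(c_1)\leq n\Delta+\dv(c_1c_2).
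  \end{equation*}
  Given $\eta\in M_n(\cK,Z)$, write $c_1\eta=f\eta_e$ with $f\in R$. The previous
  inequality and $D(\eta)\geq\pi^{*}\Delta+Z_{\fa}$ imply
  $c_2f\in M_n(\cO_Y,Z_{\fa})$. Therefore $c_0c_1c_2\,\eta\in I_n\eta_e\subset\cC_e$,
  and we take $c=c_0c_1c_2$.
\end{proof}

\subsection{Leading exponents at a node}
Fix an edge $\{i,j\}$ and local equations $x$ and $y$ of $E_i$ and $E_j$ at their
common point. An interior form $\ell=a\,d_i+b\,d_j$ with rational coefficients defines
a monomial valuation $w_\ell$, with $w_\ell(x)=a$ and $w_\ell(y)=b$. It is divisorial
and satisfies $A_X(w_\ell)=\ell(\kappa)$ and $w_\ell(\Delta)=\ell(\pi^{*}\Delta)$. We
extend it to sections of $\cL^{n}$ by means of a local trivialization.
\begin{lem}
  \label{lem:node}
  For fixed $\ell$ and $\lambda$, the subspace
  \begin{equation*}
    \{\eta\in M_n(\cL,Z) : w_\ell(\eta)>n(\lambda-\ell(\Theta))\}
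  \end{equation*}
  has codimension at most $n^{2}\area(P(Z)\cap\{\ell<\lambda\})+O(n)$ in
  $M_n(\cL,Z)$.
\end{lem}
\begin{proof}
  We order $\mathbb{Z}^{2}$ by the value of $\ell$, and we break ties with the first
  coordinate. Let $\nu(\eta)$ be the least exponent in the Laurent expansion of
  $\eta\neq0$. By Gaussian elimination, the codimension is at most the number of
  exponents $\nu(\eta)$, for $\eta\in M_n(\cL,Z)$, such that
  $\ell(\nu(\eta))\leq n(\lambda-\ell(\Theta))$. So it suffices to prove that
  \begin{equation}
    \label{equ:exponent}
    (\Theta_i,\Theta_j)+\frac{\nu(\eta)}{n}\in P(Z),
  \end{equation}
  where $\Theta=\sum\Theta_kE_k$, and to count lattice points in a bounded polygon.

  Write $\eta=x^{o_i}y^{o_j}h$, where $h$ is a local equation of the divisor $\Gamma$
  of Remark \ref{rem:residual}. Let $\mu_i$ and $\mu_j$ be the orders of $h(0,y)$ and
  $h(x,0)$; they are the local intersection numbers of $\Gamma$ with $E_i$ and $E_j$.
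  If $E_i$ is exceptional, then $\mu_i\leq\Gamma\cdot E_i=-nD(\eta)\cdot E_i$, and
  likewise for $j$. By Remark \ref{rem:B}, the three divisors
  \begin{equation*}
    D(\eta),\qquad D(\eta)+\frac{\mu_i}{n}B_{ij},\qquad D(\eta)+\frac{\mu_j}{n}B_{ji}
  \end{equation*}
  belong to $\cN(Z)$. On the other hand, $\nu(h)$ is a vertex of the Newton polygon
  of $h$. It lies in the triangle of vertices $(0,0)$, $(0,\mu_i)$ and $(\mu_j,0)$.
  Now \eqref{equ:exponent} follows from the convexity of $P(Z)$.
\end{proof}

\subsection{Restriction to an exceptional curve}
\begin{defi}
  \label{def:rounding}
  Given $D\in\cN(Z)$, we denote $D^{(n)}=\lceil n(D-\Theta)\rceil+G$.
\end{defi}
\begin{lem}
  \label{lem:rounding}
  Let $D\in\cN(Z)$ and let $E_i$ be exceptional. Then:
  \begin{itemize}
  \item $\cL^{n}(-D^{(n)})$ has degree $-nD\cdot E_i+c$ on $E_i$, where $c\geq0$ is
    bounded independently of $n$ and $D$;
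  \item $\Theta+D^{(n)}/n$ belongs to $\cN(Z)$;
  \item any section of $\cL^{n}(-D^{(n)})|_{E_i}$ extends to a global section of
    $\cL^{n}(-D^{(n)})$, and this is an element of $M_n(\cL,Z)$.
  \end{itemize}
\end{lem}
\begin{proof}
  Write $D^{(n)}=n(D-\Theta)+D'+G$, where the coefficients of $D'$ lie in $[0,1)$. We
  have $c=-(D'+G)\cdot E_i$, which is bounded, and non-negative because
  $D'\cdot E_i\leq r_i$. This holds for all the exceptional curves, so the second
  property follows from $D'+G\geq0$, and the third one from Lemma
  \ref{lem:restriction}.
\end{proof}
We can now compare the volumes of Definition \ref{def:sigma} with the costs of the
cuts.
\begin{pro}
  \label{pro:volumes}
  We have $\sigma(\cT)=\inf_{Y'}\sigma_{Y'}$, where $Y'$ runs over the resolutions
  obtained from $Y$ by a finite, possibly empty, sequence of blow-ups of closed
  points.
\end{pro}
\begin{proof}
  Denote by $\Psi(w,\lambda)$ the sum of the two volumes in Definition
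  \ref{def:sigma}. Since $\pi^{*}\Delta$ is numerically trivial, we have
  $\cN(Z)=\pi^{*}\Delta+\cN(Z_{\fa})$. Thus, for any admissible $\ell$,
  \begin{multline}
    \label{equ:shift}
    S(\ell,\lambda+\ell(\pi^{*}\Delta))=\area(P(Z_{\fa})\cap\{\ell<\lambda\})\\
    +\area(P_0\cap\{\ell<\ell(\kappa-\pi^{*}\Delta)-\lambda\}).
  \end{multline}
  Let $\ell$ be interior and rational. We apply Lemma \ref{lem:node} to
  $M_n(\cO_Y,Z_{\fa})\supset I_n$ and to $M_n(\cO_Y,0)=R$, and we find that
  $\Psi(w_\ell,\lambda)$ is at most \eqref{equ:shift}. Hence $\sigma(\cT)\leq\sigma_Y$
  by Remark \ref{rem:cost}, and the same is true for any $Y'$.

  Conversely, let $w$ be a divisorial valuation. After rescaling $w$ and $\lambda$,
  and replacing $Y$ with some $Y'$, we can assume $w=\ord_{E_i}$ with $E_i$
  exceptional. Consider the divisors $D_i(\mu)$ and the function $m_i$ associated to
  $Z_{\fa}$. For any integer $b$ such that $\mu=(b-g_i)/n$ is in their domain, the
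  divisor $D_i(\mu)^{(n)}$ has coefficient $b$ at $E_i$. By Lemma \ref{lem:rounding},
  the piece of order $b$ of $M_n(\cO_Y,Z_{\fa})$, for the filtration defined by $w$,
  has dimension at least $n\,m_i(\mu)$. Multiplication by the element $c$ of Lemma
  \ref{lem:sandwich} maps this module into $I_n$ and shifts the orders by a constant.
  Summing over $b$ and using Lemma \ref{lem:slices}, we obtain
  \begin{equation*}
    V_{\fa}(w,\lambda)\geq\area(P(Z_{\fa})\cap\{d_i<\lambda\}).
  \end{equation*}
  This applies to the trivial ideal as well. So $\Psi(w,\lambda)$ is at least
  \eqref{equ:shift} for $\ell=d_i$, and thus at least $\sigma_Y$.
\end{proof}

\section{The rank of the Frobenius pairing}
\label{sec:rank}
In this section the characteristic is $p>0$. We denote $q=p^{e}$, $n=q-1$ and
$M=M_n(\cK,Z)$. All error terms refer to $e\to\infty$, with $p$ fixed.
\begin{rem}
  \label{rem:rank}
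  The rank of the Frobenius pairing on $R\times M$ is $a_e+O(q)$. Indeed, by Lemma
  \ref{lem:sandwich}, $a_e$ lies between the ranks on $R\times cM$ and on $R\times M$.
  The former is the rank on $(cR+\fm^{[q]})\times M$, since
  $\langle f,c\eta\rangle=\langle cf,\eta\rangle$ and $\fm^{[q]}$ is orthogonal to $M$.
  Finally, $cR+\fm^{[q]}$ has codimension $O(q)$ in $R$, because $\dim R/cR\leq1$.
\end{rem}

\subsection{The upper bound}
\begin{pro}
  \label{pro:upper}
  We have $s(\cT)\leq\sigma_Y$.
\end{pro}
\begin{proof}
  Consider a cut $(\ell,\lambda)$ with $\ell$ interior and rational. At the
  corresponding node, write
  \begin{equation*}
    f\eta=h\left(\frac{dx\wedge dy}{xy}\right)^{1-q}
  \end{equation*}
  for $f\in R$ and $\eta\in M$. By Remark \ref{rem:pairing}, $\langle f,\eta\rangle$ is
  the constant term of the Laurent series $h$. It vanishes if
  $w_\ell(f)+w_\ell(\eta)>0$. So the subspaces
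  \begin{equation*}
    \{f\in R : w_\ell(f)>n(\ell(\kappa)-\lambda)\},\quad
    \{\eta\in M : w_\ell(\eta)>n(\lambda-\ell(\kappa))\}
  \end{equation*}
  are orthogonal. The rank is at most the sum of their codimensions, which is at most
  $n^{2}S(\ell,\lambda)+O(n)$ by Lemma \ref{lem:node}. We conclude by Remarks
  \ref{rem:rank} and \ref{rem:cost}.
\end{proof}

\subsection{A pairing on the projective line}
The next lemma is a bound for a syzygy gap. Estimates of this kind, and the use of
Mason's theorem to obtain them, are due to Monsky \cite{Monsky} (see also
\cite{Han,Teixeira}). We give a direct proof, with the Riemann--Hurwitz formula.
\begin{lem}
  \label{lem:line}
  Let $\Phi=\prod_{j=1}^{r}(y-\xi_j)^{u_j}$, where the $\xi_j\in\kk$ are distinct and
  $u_j\geq0$. Let $a,a'\geq0$ be integers with $a+a'+\deg\Phi=2q-2$. Consider the
  pairing between polynomials of degrees at most $a$ and $a'$ that maps $(f,f')$ to
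  the coefficient of $y^{q-1}$ in $ff'\Phi$. Its rank is at least
  \begin{equation*}
    \min\left(a+1,\ a'+1,\ \min_j(q-u_j),\
      \frac{a+a'+2}{2}-\frac{(r-2)_{+}\,q}{2p}\right).
  \end{equation*}
\end{lem}
\begin{proof}
  We can assume $u_j<q$ for all $j$. Let $u=\deg\Phi$, so that $a+a'+2=2q-u$. We
  homogenize by $y=Y_1/Y_0$ and consider the ideal $J=(Y_0^{q},Y_1^{q}):\Phi$ of
  $\kk[Y_0,Y_1]$. The left kernel of the pairing is the part of degree $a$ of $J$. Let
  $\delta$ be the least degree of a non-zero form in $J$. If $\delta=0$, the rank is
  zero. Otherwise, the quotient by $J$ is an Artinian Gorenstein algebra of socle
  degree $a+a'$. As we are in two variables, $J$ is then a complete intersection of
  degrees $\delta\leq\delta'$, with $\delta+\delta'=a+a'+2$. In both cases the rank is
  $\min(a+1,a'+1,\delta)$, and we have to bound $\delta$.

  Choose $f\in J\setminus\{0\}$ of degree $\delta$, and write
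  \begin{equation*}
    f\Phi=T\,(Y_1^{q}\,T_0-Y_0^{q}\,T_1),
  \end{equation*}
  where $T$ is a form and $T_0,T_1$ are forms of the same degree $d$ without common
  zeros in $\mathbb{P}^{1}$. Thus $\deg T+d=\delta+u-q$. If $d\geq q$, then
  $\delta\geq2q-u$ and we are done. If $d=0$, the last factor is the $q$-th power of a
  linear form. Then either $\delta\geq q-u_j$ for some $j$, or
  $\delta\geq q\geq(2q-u)/2$, and we are done again.

  Suppose $0<d<q$. The rational function $\chi=T_1/T_0$ has degree $d$. Let $e_j$ be
  its ramification index at $\xi_j$ and let $\tau_j$ be the order of $T$ at $\xi_j$. We
  claim that $e_j\geq u_j-\tau_j$. We can assume $u_j>\tau_j$. Then $y^{q}T_0-T_1$
  vanishes at $\xi_j$, so $T_0$ does not, and $y^{q}-\chi$ has order at least
  $u_j-\tau_j$ at $\xi_j$. Since $y^{q}-\xi_j^{q}$ has order $q>u_j$, the claim follows.

  The inseparable degree $p^{h}$ of $\chi$ is smaller than $q$, and hence it is at most
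  $q/p$. The Riemann--Hurwitz formula, for the separable part of $\chi$, gives
  \begin{equation*}
    \sum_{j=1}^{r}\left(\frac{e_j}{p^{h}}-1\right)\leq\frac{2d}{p^{h}}-2 .
  \end{equation*}
  We deduce
  \begin{equation*}
    u\leq\deg T+\sum_je_j\leq\deg T+2d+(r-2)p^{h}
    \leq2(\delta+u-q)+(r-2)_{+}\frac{q}{p},
  \end{equation*}
  that is, $2\delta\geq2q-u-(r-2)_{+}\,q/p$.
\end{proof}

\subsection{The lower bound}
\begin{pro}
  \label{pro:lower}
  Let $E_i$ be exceptional. Then
  \begin{equation*}
    s(\cT)\geq L_i-\frac{(r_i-2)_{+}^{2}}{4v_i\,p^{2}} .
  \end{equation*}
\end{pro}
\begin{proof}
  We can assume $z_i<A_i$. Consider the integers $b$ with
  $g_i\leq b\leq n(A_i-z_i)-g_i$. For each of them, set
  \begin{equation*}
    \mu_b=\frac{b-g_i}{n}\geq0,\qquad\lambda_b=A_i-\frac{b+g_i}{n}\in[z_i,A_i],
  \end{equation*}
  so that $\mu_b=A_i-\lambda_b+O(1/n)$. We apply Definition \ref{def:rounding} to
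  $\mu_bW_i\in\cN(0)$ with the pair $(\cO_Y,0)$, and to $D_i(\lambda_b)\in\cN(Z)$ with
  the pair $(\cK,\kappa)$. We obtain the divisors
  \begin{equation*}
    N_b=\lceil n\mu_bW_i\rceil+G,\qquad
    N_b'=\lceil n(D_i(\lambda_b)-\kappa)\rceil+G ,
  \end{equation*}
  whose coefficients at $E_i$ are $b$ and $-b$. By Lemma \ref{lem:rounding}, the line
  bundles
  \begin{equation*}
    \mathcal{A}_b=\cO_Y(-N_b)|_{E_i},\qquad\mathcal{A}_b'=\cK^{n}(-N_b')|_{E_i}
  \end{equation*}
  have non-negative degrees $a=n\,m_i^{*}(\lambda_b)+O(1)$ and
  $a'=n\,m_i(\lambda_b)+O(1)$. Moreover, there are subspaces $R_b\subset R$ and
  $M_b'\subset M$, made of global sections of $\cO_Y(-N_b)$ and $\cK^{n}(-N_b')$, that
  restrict isomorphically onto $H^{0}(\mathcal{A}_b)$ and $H^{0}(\mathcal{A}_b')$. Here
  and below, the error terms are uniform in $b$.

  Choose a coordinate $y$ on $E_i\simeq\mathbb{P}^{1}$ such that the points
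  $\xi_j=E_i\cap E_j$, for $j\sim i$, are different from $0$ and $\infty$. Extend it to
  local coordinates $(x,y)$ at $0$, with $E_i=\{x=0\}$. By Remark \ref{rem:pairing}, if
  \begin{equation*}
    f\eta=h\left(\frac{dx}{x}\wedge dy\right)^{1-q}
  \end{equation*}
  then $\langle f,\eta\rangle$ is the coefficient of $x^{0}y^{q-1}$ in $h$. It vanishes
  if $f\eta$ has positive order along $E_i$. So $R_b$ is orthogonal to $M_{b'}'$ for
  $b>b'$. The pairing between $\bigoplus R_b$ and $\bigoplus M_b'$ is block triangular,
  and the rank on $R\times M$ is at least the sum of the ranks on the blocks
  $R_b\times M_b'$.

  Let us study one block. By adjunction, we have
  \begin{equation*}
    \mathcal{A}_b\otimes\mathcal{A}_b'=
    \omega_{E_i}^{1-q}\Bigl(-\sum_{j\sim i}u_j\,\xi_j\Bigr),
  \end{equation*}
  where $u_j-n$ is the coefficient of $E_j$ in $N_b+N_b'$. Thus
  $q-u_j=n\gamma_{ij}(\lambda_b)+O(1)$. The divisor $\kappa+(N_b+N_b')/n$ belongs to
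  $\cN(0)$ by Lemma \ref{lem:rounding}, and its coefficient at $E_i$ is $A_i$. Hence
  $u_j\geq0$ by Lemma \ref{lem:different}. For $f\in R_b$ and $\eta\in M_b'$, the
  product of their restrictions to $E_i$ is $h(0,y)\,(dy)^{1-q}$. We can identify the
  sections of $\mathcal{A}_b$ and $\mathcal{A}_b'$ with the polynomials of degrees at
  most $a$ and $a'$, in such a way that $h(0,y)$ is the product of the two polynomials
  and $\prod(y-\xi_j)^{u_j}$. So the block is the pairing of Lemma \ref{lem:line}, with
  $r=r_i$.

  Set $\epsilon=(r_i-2)_{+}/(2p)$ and $\phi=(m_i-m_i^{*})/2$. Since
  \begin{equation*}
    \frac{m_i+m_i^{*}}{2}-\epsilon=\min(m_i,m_i^{*})-(\epsilon-|\phi|),
  \end{equation*}
  the rank of the block is at least
  $n\bigl(\rho_i(\lambda_b)-(\epsilon-|\phi(\lambda_b)|)_{+}\bigr)-O(1)$. We add these
  bounds, divide by $q^{2}$ and pass to the limit in the Riemann sums. By Remark
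  \ref{rem:rank}, we get
  \begin{equation*}
    s(\cT)\geq L_i-\int_{z_i}^{A_i}(\epsilon-|\phi(\lambda)|)_{+}\,d\lambda .
  \end{equation*}
  The function $\phi$ is piecewise linear with slopes at least $v_i$, by Lemma
  \ref{lem:slices}. So the integral is at most
  $v_i^{-1}\int_{\mathbb{R}}(\epsilon-|\tau|)_{+}\,d\tau=\epsilon^{2}/v_i$.
\end{proof}
We have all the ingredients of Theorem \ref{teo:char_p}.
\begin{pro}
  \label{pro:char_p}
  For any resolution $Y$ of a triple in characteristic $p$, we have
  \begin{equation*}
    L_Y-\frac{C_Y}{p^{2}}\leq s(\cT)\leq\sigma(\cT)\leq\sigma_Y\leq L_Y .
  \end{equation*}
\end{pro}
\begin{proof}
  The first inequality is Proposition \ref{pro:lower} and the last one is Proposition
  \ref{pro:cuts}. Proposition \ref{pro:upper} holds for all resolutions, so the other
  two follow from Proposition \ref{pro:volumes}.
\end{proof}

\section{The limit $F$-signature}
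\label{sec:limit}

\subsection{Existence of the limit}
\begin{rem}
  \label{rem:spreading}
  Let $Y$ be a resolution of a complex triple. It is obtained from the minimal
  resolution of $X$ by blowing up closed points, and so it comes from a resolution of
  the algebraic surface. A non-exceptional component of $E$ that is not needed to
  support $\pi^{*}\Delta$ or the $H_l$ can be replaced with an algebraic one without
  changing the graph. After enlarging $\Lambda$, the resolution, the components of $E$
  and their intersection points are defined over $\Lambda$. For any closed point $\fp$
  in a dense open subset $U_Y$ of $\operatorname{Spec}\Lambda$, the reduction of $X$ is
  a rational singularity and the reduction of $Y$ is a resolution of $\cT_{\fp}$, with
  the same dual graph, the same self-intersections and the same coefficients for the
  $H_l$ and for the total transforms of the components of $\Delta$. Thus $\sigma_Y$,
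  $L_Y$ and $C_Y$ do not change by reduction. Enlarging $\Lambda$ is harmless, since
  the image of $U_Y$ in the spectrum of the original ring contains a dense open set.
\end{rem}
The next result implies Theorem \ref{teo:limit} and the first part of Theorem
\ref{teo:minmax}.
\begin{pro}
  \label{pro:limit}
  Let $Y$ be a resolution of a complex triple $\cT$. Then $\sigma(\cT)=\sigma_Y=L_Y$
  and
  \begin{equation*}
    0\leq\sigma(\cT)-s(\cT_{\fp})\leq\frac{C_Y}{p^{2}}
  \end{equation*}
  for any closed point $\fp\in U_Y$.
\end{pro}
\begin{proof}
  Let $Y'$ be obtained from $Y$ by blowing up closed points. By Proposition
  \ref{pro:char_p} and Remark \ref{rem:spreading}, both $\sigma_{Y'}$ and $L_{Y'}$
  belong to the interval
  \begin{equation*}
    [s(\cT_{\fp}),\ s(\cT_{\fp})+C_{Y'}/p^{2}]
  \end{equation*}
  for any closed point $\fp\in U_{Y'}$, and the same holds for $Y$. The set
  $U_Y\cap U_{Y'}$ has closed points of arbitrarily large characteristic. We deduce
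  $\sigma_{Y'}=\sigma_Y=L_Y$. Now Proposition \ref{pro:volumes} gives
  $\sigma(\cT)=\sigma_Y$.
\end{proof}
Notice that $U_Y$ and $C_Y$ involve neither the coefficients of $\Delta$ nor the
exponents of $\fa$.

\subsection{Properties of the limit}
Fix the components of $\Delta$, the ideals $\fa_l$ and a resolution $Y$ adapted to all
of them. Denote by $\mathbf{t}$ the vector formed by the coefficients of $\Delta$ and
by $t_1,\ldots,t_N$. Since $\sigma(\cT)=\max_iL_i$, the following statement completes
the proof of Theorem \ref{teo:minmax}.
\begin{pro}
  \label{pro:piecewise}
  Each $L_i$ is a continuous function of $\mathbf{t}$. There is a finite subdivision of
  the orthant $\{\mathbf{t}\geq0\}$ in rational polyhedra, on each of which $L_i$ is a
  polynomial of degree at most $2$ with rational coefficients.
\end{pro}
\begin{proof}
  The divisor $Z$ is a linear function of $\mathbf{t}$ with rational coefficients. So
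  the pairs $(\mathbf{t},D)$ with $D\in\cN(Z)$ form a rational convex polyhedron. For
  $j\sim i$, project it to the coordinates $(\mathbf{t},d_i,d_j)$. By Lemma
  \ref{lem:slices}, the image is bounded by the graphs of $\alpha$ and $\alpha+m_i$
  over the set $\{\lambda\geq z_i\}$. These are thus rational piecewise linear
  functions of $(\mathbf{t},\lambda)$, the first one convex and the second one concave.
  Hence $m_i$ and the $\gamma_{ij}$ are continuous and concave. This gives the
  continuity of $L_i$, and it shows that
  \begin{equation*}
    \Bigl\{(\mathbf{t},\lambda,y) : z_i\leq\lambda\leq A_i,\
    0\leq y\leq\min\bigl(m_i,m_i^{*},\min_{j\sim i}\gamma_{ij}\bigr)\Bigr\}
  \end{equation*}
  is a rational convex polyhedron. Its fiber over $\mathbf{t}$ is a bounded polygon,
  possibly empty, of area $L_i$. On the interior of each cell of a suitable finite
  rational subdivision, this polygon has constant combinatorial type and its vertices
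  are rational affine functions of $\mathbf{t}$. The result follows.
\end{proof}
Theorem \ref{teo:nvol} is a consequence of Proposition \ref{pro:limit}, of the next
proposition and of Example \ref{ex:maximal}.
\begin{pro}
  \label{pro:nvol}
  For any triple, in any characteristic, we have
  $\nvol(\cT)/4\leq\sigma(\cT)\leq\nvol(\cT)/2$. If $\fa$ is trivial, then
  $\sigma(\cT)=\nvol(\cT)/4$.
\end{pro}
\begin{proof}
  Fix $w$ and set $a=A_{X,\Delta}(w)-w(\fa)$. We have $V_{\fa}(w,w(\fa))=0$, so the
  choice $\lambda=w(\fa)$ gives $\sigma(\cT)\leq\vol(w)a_{+}^{2}/2$. On the other hand,
  there is $f_n\in I_n$ with $w(f_n)=nw(\fa)+O(1)$. Since $f_nR\subset I_n$, we get
  \begin{equation*}
    V_{\fa}(w,\lambda)\geq\frac{\vol(w)}{2}\,(\lambda-w(\fa))_{+}^{2},
  \end{equation*}
  with equality if $\fa$ is trivial. It is enough to notice that the minimum of
  $\tau_{+}^{2}+(a-\tau)_{+}^{2}$, for $\tau\in\mathbb{R}$, is $a_{+}^{2}/2$.
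\end{proof}

\subsection{Some examples}
\begin{rem}
  \label{rem:criterion}
  In practice, it is often enough to look at one curve. Suppose that $z_i<A_i$ and
  $\gamma_{ij}\geq\min(m_i,m_i^{*})$ on $[z_i,A_i]$ for all $j\sim i$. Since
  $m_i-m_i^{*}$ is increasing, $L_i$ is the cost of a cut by equation
  \eqref{equ:cost_vertex}. For a complex triple we get $\sigma_Y\leq L_i\leq L_Y$, and
  hence $\sigma(\cT)=L_i$.
\end{rem}
\begin{example}
  \label{ex:maximal}
  Let $X$ be smooth, $\Delta=0$ and $\fa=\fm^{t}$ with $1\leq t<2$. Let $E_0$ be the
  exceptional curve of the blow-up of the origin, and add to $E$ the strict transform
  of a line. We have $z_0=t$, $A_0=2$, $m_0=\lambda$, $m_0^{*}=2-\lambda$ and
  $\gamma_{0j}=1$. So $\sigma(\cT)=(2-t)^{2}/2$. As $\ord_{E_0}$ gives
  $\nvol(\cT)\leq(2-t)^{2}$, the second inequality of Theorem \ref{teo:nvol} is an
  equality.
\end{example}
\begin{example}
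  \label{ex:sharp}
  Let $f=xy(x+y)\in\kk[[x,y]]$ and $\fa=(f)^{t}$ with $0<t<2/3$. The blow-up of the
  origin is a resolution, with $r_0=3$ and $v_0=1$. We have $m_0=\lambda-3t$,
  $m_0^{*}=2-\lambda$ and $\gamma_{0j}=1-t$, so that
  \begin{equation*}
    L_Y=\frac{(2-3t)^{2}}{4},\qquad C_Y=\frac14 .
  \end{equation*}
  Suppose that $t=a/p$, where $a$ is odd. By flatness of Frobenius, $p^{2}s(\cT)$ is
  the colength of $(x^{p},y^{p}):f^{a}$ (cf.\ \cite{BST2}). As in Lemma
  \ref{lem:line}, this colength is a product $\delta\delta'$ of non-negative integers
  with $\delta+\delta'=2p-3a$. This sum is odd, so
  $4\delta\delta'\leq(2p-3a)^{2}-1$. Together with Theorem \ref{teo:char_p}, we obtain
  $s(\cT)=L_Y-C_Y/p^{2}$.
\end{example}
\begin{example}
  \label{ex:ideal}
  Consider the ideal $\mathfrak{b}=(f)+\fm^{4}$ of $\mathbb{C}[[x,y]]$, with $f$ as
  above, and let $\fa=\mathfrak{b}^{t}$. We resolve it by blowing up the origin and
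  then three points of the exceptional curve $E_0$. Denoting $E'=E_1+E_2+E_3$, we have
  \begin{equation*}
    Z=3tE_0+4tE',\quad\kappa=2E_0+3E',\quad
    D_0(\lambda)=\lambda E_0+\max(\lambda,4t)E' .
  \end{equation*}
  Thus $m_0=\min(4\lambda-12t,\lambda)$, $m_0^{*}=2-\lambda$ and
  $\gamma_{0j}=(m_0+m_0^{*}+1)/3$. Since $\min(m_0,m_0^{*})\leq1$, Remark
  \ref{rem:criterion} applies. The limit of \eqref{equ:smooth} is
  \begin{equation*}
    \sigma(\cT)=
    \begin{cases}
      1-6t^{2} & \text{if } 0\leq t\leq1/4,\\
      \frac25\,(2-3t)^{2} & \text{if } 1/4\leq t\leq2/3 .
    \end{cases}
  \end{equation*}
  The normalized volume of $(f)^{t}$ is $(2-3t)^{2}$, by Example \ref{ex:sharp} and
  Theorem \ref{teo:nvol} applied to $\Delta=t\dv(f)$. That of $\mathfrak{b}^{t}$ is the
  same: it is not smaller because $f\in\mathfrak{b}$, and $\ord_{E_0}$ shows that it is
  not larger. However, the two limit $F$-signatures are different for $0<t<2/3$.
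\end{example}
\begin{example}
  Let $X$ be the complex singularity $x^{2}+y^{3}+z^{5}=0$, with $\Delta=0$ and
  $\fa=\fm^{t}$ for $t<1/6$. Let $E_0$ be the central curve of the minimal resolution.
  We have $z_0=6t$, $A_0=1$, $v_0=1/30$ and
  \begin{equation*}
    m_0=\min\left(\frac{\lambda-6t}{12},\frac{\lambda}{30}\right),\qquad
    m_0^{*}=\frac{1-\lambda}{30},\qquad\gamma_{0j}\geq\frac16 .
  \end{equation*}
  By Remark \ref{rem:criterion}, the limit $F$-signature is $\frac{1}{120}-t^{2}$ for
  $0\leq t\leq1/20$ and $\frac{1}{84}(1-6t)^{2}$ for $1/20\leq t<1/6$.
\end{example}

\end{document}
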